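\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Three-coloured and acyclic quadrangulations]{A bijection between three-coloured and acyclically oriented quadrangulations}
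\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou and Elvey Price found that one transcendental series governs two models on planar quartic maps, Eulerian orientations and internally inactive spanning trees, and they asked for a combinatorial explanation. We give one, in the form of bijections between three-coloured quadrangulations and quadrangulations with a single-source acyclic orientation. The main step identifies two families of trees as the decompositions of the same flat surfaces in two different directions.
\end{abstract}

\maketitle

\section{Introduction}

Many of the counting formulas for planar maps that go back to Tutte~\cite{Tut} are now understood through bijections with trees~\cite{Sch,BDG}. Much less is understood for maps that carry a colouring, an orientation or a spanning subgraph. Such structures are often counted by a value of the Tutte polynomial $T(x,y)$. Spanning trees, which correspond to the point $(1,1)$, have a simple encoding due to Mullin~\cite{Mul}. At most other points, the known results come from solving functional equations.

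This paper is about two of these points, for quartic maps. The value $T(0,1)$ counts internally inactive spanning trees. It also counts the acyclic orientations of the dual quadrangulation that have a prescribed unique source. The value $|T(0,-2)|$ counts Eulerian orientations, that is, configurations of the ice model. Up to a factor $3$, it also counts the proper $3$-colourings of the dual. Bousquet-M\'elou and Courtiel~\cite{BMC} solved the first model in terms of the series $R(t)=t-3t^2-12t^3-105t^4-\cdots$ defined by
\begin{equation}\label{eq:R}
t=\sum_{m\ge0}\frac1{m+1}\binom{2m}{m}\binom{3m}{m}R^{m+1}.
\end{equation}
Bousquet-M\'elou and Elvey Price~\cite{BMEP20} then proved that quartic Eulerian orientations have generating function $(t-3t^2-R)/(3t^2)$, with the same series $R$. Their proof does not use the first model. They posed the problem of explaining the coincidence combinatorially; see the abstract of~\cite{BMEP20}, the third remark after its Theorem~1.1, and its final section. That section also shows that $t-R$ counts a family of ternary trees with black and white leaves.

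We solve this problem by constructing bijections between the two models (Theorem~\ref{thm:main}). They pass through these ternary trees and have three steps. First, longest paths encode an acyclic orientation by ternary trees. Second, the ternary trees are turned into unary-binary trees. Third, a theorem of Albenque, Duchi and Schabanel~\cite{ADS} turns unary-binary trees into coloured quadrangulations.

The second step is the main contribution. Both kinds of trees are defined by forbidding subtrees of charge zero. Without this constraint, the cycle lemma would match them, but it does not respect subtrees. Instead, we show that both kinds describe the same flat surfaces, cut into strips in two different directions. A forbidden subtree becomes a vertical segment on the surface, and this segment does not depend on the direction of cutting.

Some ingredients have close relatives in the literature. The unary-binary trees were introduced in~\cite{BMEP25}. A link between charges in blossoming trees and the value $T(0,1)$ appears in~\cite[Section~5]{BMC} and in Courtiel's blossoming activity~\cite{Cou}; our first step is a bijective form of it. The rearrangement of words in Lemma~\ref{lem:sort} is the one behind Sparre Andersen's theorem on random walks~\cite[Chapter~XII]{Fel}. Our surfaces are those of polynomial vector fields~\cite{DES,BD}, which Gendron and Tahar encoded by trees and counted for prescribed periods~\cite{GT}. Finally, Budd~\cite{Budd} related flat disks, explored row by row, to a subclass of $3$-coloured quadrangulations, and he has described in lectures an encoding of flat disks with prescribed sides by planar walks.

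\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:def} introduces the trees and maps and states the result. Section~\ref{sec:warm} encodes acyclic orientations by trees. Section~\ref{sec:height} proves a general correspondence between families of charged trees and deduces the main theorem. Section~\ref{sec:disc} returns to generating functions and treats maps with a boundary.

\section{Definitions}\label{sec:def}

\subsection{Charged trees and necklaces}\label{sub:trees}

An \emph{alphabet} is a set $\cA\subset\Z^2$ that contains $w=(0,-1)$ and whose other elements have a nonzero first coordinate. The \emph{charge} of a vector is $c(x,y)=x$. A \emph{height} on $\cA$ is a linear form $h(x,y)=y-jx$, with $j\in\Z$, such that $h(a)\ge-1$ for all $a\in\cA$.

An \emph{$h$-tree} is a rooted plane tree whose vertices are labelled by letters of $\cA$, in which a vertex labelled $a$ has $h(a)+1$ children. The \emph{content} of a tree, or of any object built from letters, is the multiset of its letters. Its \emph{sum} is the sum of these letters, and its charge is the charge of its sum. The sum of an $h$-tree always has height $-1$.

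A \emph{subtree} consists of a vertex and all its descendants. As in~\cite{ADS}, we call a tree \emph{well-charged} if no subtree has charge $0$, apart from the leaves labelled $w$. An \emph{$h$-necklace} is a nonempty sequence of well-charged $h$-trees, considered up to rotation. A necklace with sum $u$ has $-h(u)$ trees. Its \emph{symmetries} are the rotations that fix the sequence.

Our main example is the alphabet formed by $w$, $b=(1,1)$ and $f=(-1,0)$. We use three heights on it, which give the following numbers of children:
\[
\begin{array}{l|ccc|l}
\text{height} & w & b & f & \text{trees}\\ \hline
h_0=y & 0&2&1& \text{unary-binary}\\
h_1=y-x & 0&1&2& \text{unary-binary}\\
h_2=y-2x & 0&0&3& \text{ternary, with white leaves $w$ and black leaves $b$.}
\end{array}
\]
For $h_0$ and $h_1$, a tree is well-charged if the subtree at each inner vertex has different numbers of unary and binary vertices. Let $\cT^{(k)}$ be the set of such unary-binary trees in which the number of binary vertices minus the number of unary vertices is $k$.

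For faces of higher degree, we also use the letters $f_d=(-d,0)$ with $d\ge1$, so that $f_1=f$. The $h_2$-trees on $\{w,b,f_1,f_2,\dots\}$ are called \emph{blossoming trees}. In such a tree a vertex $f_d$ has $2d+1$ children, and
\begin{equation}\label{eq:bal}
\#\{\text{black leaves}\}-\#\{\text{white leaves}\}=2c-1,
\end{equation}
where $c$ is the charge. Thus a ternary tree has charge $0$ exactly when it has one more white leaf than black leaves. Such trees are called \emph{balanced} in~\cite{BMEP20}. We call a ternary tree \emph{primitive} if it is balanced and its root has three well-charged subtrees. These are the trees that $t-R$ counts, by white leaves.

\subsection{Coloured maps and acyclic maps}

All maps are planar, connected and rooted at an oriented edge. The tail of this edge is the \emph{root vertex}, and the face on its right is the \emph{root face}. Let $\cQ_n$ be the set of quadrangulations with $n$ faces. They are bipartite and have $n+2$ vertices. A \emph{$3$-colouring} is a proper colouring of the vertices by $0,1,2$.

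A \emph{labelled map} has integer labels on its vertices, which differ by $\pm1$ along each edge and go from $0$ to $1$ along the root edge. A \emph{patch} of outer degree $2k$ is a labelled map whose root face has degree $2k$ and carries only the labels $0$ and $1$, and whose other faces have degree $4$. We use the following result.

\begin{theo}[{\cite[Theorem~4.2]{ADS}}]\label{thm:ADS}
There are explicit bijections between:
\begin{enumerate}
\item[(a)] for $k\ge1$, the trees of $\cT^{(k)}$ with $m$ leaves, and the patches of outer degree $2k$ with $m$ vertices;
\item[(b)] the trees of $\cT^{(-1)}$ with $m$ leaves, and the patches of outer degree $2$ with $m+1$ vertices in which every neighbour of the root vertex has label $1$.
\end{enumerate}
\end{theo}

For $n\ge1$, collapsing the root face turns patches of outer degree $2$ with $n+2$ vertices into labelled quadrangulations with $n$ faces. Reducing labels modulo $3$ identifies these with the $3$-coloured quadrangulations whose root edge has colours $(0,1)$, see~\cite[Section~2.2]{BMEP20}.

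An \emph{acyclic map} is a map with an acyclic orientation that has exactly one source. The source may be any vertex, and the orientation of the root edge need not agree with the rooting. The \emph{depth} $\delta(v)$ of a vertex is the length of a longest directed path ending at $v$. An edge $x\to y$ is \emph{tight} if $\delta(y)=\delta(x)+1$. It is \emph{critical} if it is the only tight edge entering $y$, that is, if it ends every longest path to $y$.

\subsection{Result}

\begin{theo}\label{thm:main}
For every $n\ge1$ there are explicit bijections between:
\begin{enumerate}
\item[(i)] acyclic quadrangulations with $n$ faces, and $3$-coloured quadrangulations with $n$ faces in which the root vertex has colour $0$ and all its neighbours have the same colour;
\item[(ii)] acyclic quadrangulations with $n+1$ faces whose root edge is critical, and all $3$-coloured quadrangulations with $n$ faces;
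\item[(iii)] primitive ternary trees with $n+2$ white leaves, and pairs formed by an element of $\Z/3\Z$ and a labelled quadrangulation with $n$ faces.
\end{enumerate}
\end{theo}

So each of the two models is a part of the other, singled out by a condition at the root.

The acyclic orientations of a connected graph with a prescribed unique source are counted by $T(1,0)$~\cite{GZ}. For a planar map, they are in explicit bijection with the internally inactive spanning trees of the dual~\cite{Ber}. Together with Lemma~\ref{lem:contract} below, Theorem~\ref{thm:main} therefore proves the following identities bijectively.

\begin{coro}\label{cor:Tutte}
Let $\chi(\fq)$ be the number of $3$-colourings of $\fq$, and let $\chi^\circ(\fq)$ be the number of those described in~\textup{(i)}. Write $\fq/e$ for the contraction of the root edge. For $n\ge1$,
\[
(n+2)\sum_{\fq\in\cQ_n}T_{\fq}(1,0)=\sum_{\fq\in\cQ_n}\chi^\circ(\fq),
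\qquad
(n+3)\sum_{\fq\in\cQ_{n+1}}T_{\fq/e}(1,0)=\sum_{\fq\in\cQ_n}\chi(\fq).
\]
\end{coro}

The common values begin with $6,44,450$ in the first identity, and with $24,210,2412$ in the second.

\section{Warm-up: Acyclic maps and blossoming trees}\label{sec:warm}

\subsection{Critical edges and the encoding}

We first check that requiring an edge to be critical amounts to contracting it.

\begin{lemm}\label{lem:contract}
Let $\fm$ be a connected bipartite graph, $e$ an edge and $o$ a vertex. Contraction of $e$ is a bijection from the acyclic orientations of $\fm$ with unique source $o$ in which $e$ is critical, to the acyclic orientations of $\fm/e$ whose unique source is the image of $o$.
\end{lemm}

\begin{proof}
Suppose that $e=(x\to y)$ is critical. There is no other directed path from $x$ to $y$, since it would give a path of length at least $\delta(y)$ that reaches $y$ without using $e$. So the contraction is acyclic. All its vertices can be reached from the image of $o$, which is therefore the only source.

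Conversely, take such an orientation of $\fm/e$ and view it on $\fm-e$. No directed path joins the ends $x,y$ of $e$, so both orientations of $e$ keep it acyclic. We show that exactly one of them is suitable.

The sources of $\fm-e$ are $o$ and at most one other vertex, which must be $x$ or $y$. If this other source exists, $e$ must point to it, and $e$ is then critical. Otherwise $o\notin\{x,y\}$, and the depths $\delta'(x),\delta'(y)$ in $\fm-e$ are lengths of paths from $o$. They have different parities, and $e$ is critical exactly when it is oriented from its deeper end to the other one.
\end{proof}

\begin{theo}\label{thm:acyclic}
Let $k\ge1$. There is an explicit bijection between:
\begin{itemize}
\item bipartite acyclic maps whose root face has degree $2k$ and whose other faces have degree at least $4$;
\item sequences of $2k$ well-charged blossoming trees with, in total, as many white leaves as black leaves.
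\end{itemize}
It has the following properties:
\[
\begin{array}{ccc}
\text{non-root faces of degree }2d+2&\longleftrightarrow&\text{vertices }f_d\\
\text{vertices other than the source}&\longleftrightarrow&\text{white leaves}\\
\text{root edge critical and oriented as rooted}&\longleftrightarrow&\text{first tree reduced to a black leaf.}
\end{array}
\]
\end{theo}

\subsection{Proof of Theorem~\ref{thm:acyclic}}

Consider a triple $(\fm,o,\tau)$, where $\fm$ is a map with face degrees as above, $o$ is a vertex, and $\tau$ is a spanning tree directed away from $o$. Build a plane tree $\ft$ with an inner vertex in each face and an edge across each edge outside $\tau$. For each edge of $\tau$, attach a black leaf on its right side and a white leaf on its left side. Root $\ft$ in the root face, and list the subtrees of the root starting from the right side of the root edge. This gives $2k$ blossoming trees with as many white leaves as black leaves.

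This is a classical bijection between the triples and all such sequences~\cite{Mul,Sch}. Let us recall why. Write $d$ for the distance to $o$ in $\tau$, and walk around $\tau$ keeping it on the left. This tour meets the leaves of $\ft$ in their cyclic order, and $d$ goes up by one at a black leaf and down by one at a white leaf. So one recovers $\tau$ by matching black and white leaves cyclically, like parentheses, and one recovers $o$ as the place where this walk is lowest.

We now find the triples whose trees are well-charged. Let $g$ be an edge outside $\tau$. Since $\fm$ is bipartite, we can direct $g$ from $x$ to $y$ with $d(y)>d(x)$. The cycle in $\tau+g$ bounds two discs, one on the left of $g$ and one on its right. The tour turns counterclockwise around vertices, so it enters the left disc at the tail of $g$ and leaves it at the head of $g$. The number of black leaves minus the number of white leaves is therefore $d(y)-d(x)$ in the left disc and $d(x)-d(y)$ in the right disc. The subtree of $\ft$ cut off by $g$ lies in the disc that does not contain the root face. By~\eqref{eq:bal}, the trees are well-charged if and only if
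\begin{equation}\label{eq:star}
\text{for every $g\notin\tau$ with $d(y)=d(x)+1$, the root face is in the right disc of $g$.}
\end{equation}

Given a triple, orient all edges of $\fm$ towards larger values of $d$. This orientation is acyclic, its only source is $o$, and its depth is $d$. Conversely, fix an acyclic map with source $o$. The trees $\tau$ that produce it are obtained by choosing one tight incoming edge at each vertex other than $o$. It remains to show that exactly one choice satisfies~\eqref{eq:star}.

We choose by increasing depth. Let $y$ have depth $j$, and suppose that $\tau$ is known on the vertices of depth less than $j$. Contract this part of $\tau$ to a point. The tight edges entering $y$ become parallel. Draw them upwards with the root face outside, and call them $g_1,\dots,g_r$ from left to right. If we put $g_i$ in $\tau$, then another edge $g_l$ satisfies~\eqref{eq:star} exactly when $l>i$. So $g_1$ is the only valid choice, and we have a bijection.

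Finally, the first tree is a black leaf exactly when the root edge lies in $\tau$ and is oriented as rooted. A root edge that is tight and oriented as rooted has the root face on its right, so it is the edge $g_r$ at its head. It lies in $\tau$ if and only if $r=1$, which means that it is critical. \qed

\section{Changing the height}\label{sec:height}

\subsection{The general correspondence}

\begin{theo}\label{thm:height}
Let $h$ and $h'$ be two heights on an alphabet $\cA$. Fix a content whose sum $u$ satisfies $h(u)<0$ and $h'(u)<0$. There is an explicit bijection between the $h$-necklaces and the $h'$-necklaces with this content. It preserves the number of symmetries.
\end{theo}

We first show how this gives the main theorem. Fix any total order on sequences of trees. The sequences that represent a necklace, which we call its \emph{readings}, can then be numbered $0,1,2,\dots$ by rotating the smallest one.

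\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iii) Deleting the root of a primitive tree with $n+2$ white leaves gives an arbitrary triple of well-charged $h_2$-trees with $n+2$ letters $w$, $n+1$ letters $b$ and $n$ letters $f$. The sum is $u=(1,-1)$, so $h_2(u)=-3$ and $h_0(u)=-1$. Theorem~\ref{thm:height} matches the necklaces of such triples with the trees of $\cT^{(1)}$ with $n+2$ leaves. These necklaces have no nontrivial symmetry, so each has three readings. We conclude with Theorem~\ref{thm:ADS}(a).

(ii) Record whether the orientation of the root edge agrees with the rooting, and reverse the rooting if it does not. Apply Theorem~\ref{thm:acyclic} and discard the initial black leaf. This leaves a triple as in~(iii). We obtain a labelled quadrangulation with $n$ faces and one of $2\times3$ tags. The tag selects one of the six permutations of the colours.

(i) Theorem~\ref{thm:acyclic} gives four well-charged $h_2$-trees with $n+1$ letters $w$, $n+1$ letters $b$ and $n-1$ letters $f$. The sum is $u=(2,0)$, so $h_2(u)=-4$ and $h_1(u)=-2$. Apply Theorem~\ref{thm:height} to $h_2$ and $h_1$. A necklace with $s$ symmetries has $4/s$ readings, and its image has $2/s$. Send reading number $i$ to reading number $\lfloor i/2\rfloor$, and keep the parity of $i$.

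We now have an ordered pair of well-charged unary-binary trees. Joining them under a binary root gives a tree of $\cT^{(-1)}$ with $n+1$ leaves. Every such tree arises once, because a unary root would have an inner vertex of charge $0$ as its child. Theorem~\ref{thm:ADS}(b) gives a $3$-coloured quadrangulation with $n$ faces in which the root vertex has colour $0$ and all its neighbours have colour $1$. We exchange the colours $1$ and $2$ if $i$ is odd.
\end{proof}

To prove Theorem~\ref{thm:height}, we define geometric objects, called cacti, that do not depend on a height. For each height $h$, we show that cacti and well-charged $h$-trees obey the same grammar.

\subsection{A grammar}

Fix a height $h$. For a set $\mathcal X$ of objects with contents, write $\mathcal X^*$ for the set of finite sequences of them. Write $[\mathcal X]_{>0}$, $[\mathcal X]_{<0}$ and $[\mathcal X]_{0}$ for the elements of positive, negative and zero charge. The grammar involves five sets:
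\begin{equation}\label{eq:gram}
\begin{aligned}
\cS&\simeq\cP_w\ \sqcup\bigsqcup_{a\ne w,\ h(a)=-1}\cP_a\times\cZ^*,
&\qquad \cU&\simeq[\cG\times\cD^*]_{>0}\times\cZ^*,\\
\cG&\simeq\bigsqcup_{h(a)\ge0}\{a\}\times\cS^{h(a)},
&\cD&\simeq[\cG\times\cU^*]_{<0}\times\cZ^*,\\
&&\cZ&\simeq[\cG\times\cD^*]_{0}.
\end{aligned}
\end{equation}
Here $\cP_a$ is the set of triples $(a;\,U_1\cdots U_p;\,D_1\cdots D_q)\in\{a\}\times\cU^*\times\cD^*$ such that
\begin{equation}\label{eq:nocoin}
c(a)+c(U_1\cdots U_i)+c(D_1\cdots D_j)\ne0
\end{equation}
for all $0\le i\le p$ and $0\le j\le q$ with $(i,j)\ne(0,0)$.

A \emph{model} of the grammar consists of five sets, whose elements have finite nonempty contents, together with content-preserving bijections as in~\eqref{eq:gram}.

\begin{lemm}\label{lem:unique}
Any two models are related by explicit content-preserving bijections.
\end{lemm}

\begin{proof}
Decompose an object in the first model, translate its components, and recompose in the second model. In the rules for $\cS$ and $\cG$, all components have fewer letters than the object. In the other three rules this also holds, except possibly for the component in $\cG$. So the translation is well defined and bijective by induction on the number of letters, if at each size we treat $\cS$ and $\cG$ first.
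\end{proof}

\subsection{The decomposition of trees}

Consider words over any set whose elements have integer charges. A word is \emph{positive} if all its nonempty prefixes have positive charge, and \emph{negative} if they all have negative charge. The empty word is both. Let $\cU$ be the set of nonempty positive words that are not products of two nonempty positive words, and define $\cD$ in the same way from negative words. Let $\cZ$ be the set of nonempty words of charge $0$ whose proper nonempty prefixes have positive charge.

\begin{lemm}\label{lem:words}
The following statements hold, and \textup{(a)} and \textup{(b)} have symmetric versions for negative words.
\begin{enumerate}
\item[(a)] A positive word has a unique factorization $U_1\cdots U_p$ with $U_i\in\cU$. Its positive suffixes are the words $U_{i+1}\cdots U_p$.
\item[(b)] A word $gx$, with first letter $g$, is in $\cU$ if and only if $c(gx)>0$ and every suffix of $x$ has charge at most $0$.
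\item[(c)] Words whose suffixes all have charge at most $0$ are in bijection with $\cD^*\times\cZ^*$. Words whose suffixes all have charge at least $0$ are in bijection with $\cU^*\times\cZ^*$. Both bijections preserve the letters.
\end{enumerate}
\end{lemm}

\begin{proof}
Prefixes and products of positive words are positive. So cutting a positive word at the start of each positive suffix gives factors in $\cU$, and no other choice of cuts does. This proves~(a).

For (b), the stated condition implies that all nonempty prefixes have charge at least $c(gx)>0$, and that no proper nonempty suffix is positive. Conversely, suppose that $gx$ is positive and that some suffix of $x$ has positive charge. Take the longest among the nonempty prefixes of minimal charge. It is a proper prefix and the rest of the word is positive, so $gx\notin\cU$.

For (c), write $x=x'x''$, where $x''$ is the longest suffix of charge $0$. In the first case, the reversal of $x'$ is an arbitrary negative word. The word $x''$ is an arbitrary word of charge $0$ whose prefixes have nonnegative charge, and cutting it at its returns to $0$ gives an element of $\cZ^*$. In the second case, reverse both $x'$ and $x''$.
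\end{proof}

Say that a word $x$ \emph{avoids zero} if none of its nonempty prefixes has charge $0$. Let $x^+$ be the subword formed by the letters that end a prefix of positive charge, and let $x^-$ be formed by the other letters.

\begin{lemm}\label{lem:sort}
The map $x\mapsto(x^+,x^-)$ is a bijection from the words that avoid zero to the pairs $(U_1\cdots U_p,\,D_1\cdots D_q)\in\cU^*\times\cD^*$ such that
\[
c(U_1\cdots U_i)+c(D_1\cdots D_j)\ne0\qquad\text{for all }(i,j)\neq(0,0).
\]
When $p,q\ge1$, the first letter of $x$ goes to $x^+$ if and only if $c(U_1)+c(D_1)<0$.
\end{lemm}

\begin{proof}
Each maximal run of letters of $x$ that go to $x^+$ follows a prefix of charge at most $0$, so it is a positive word. Hence $x^+$ is positive. In the same way, $x^-$ is negative.

Start from any pair $(y^+,y^-)=(U_1\cdots U_p,\,D_1\cdots D_q)$ and repeat the following step. If the total charge is positive, erase the last letter of $y^+$. If it is negative, erase the last letter of $y^-$. If it is zero, stop. Applied to $(x^+,x^-)$, this procedure erases all the letters of $x$ from right to left, so our map is injective.

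In general, the erased letters, read backwards, form a word $z$ that avoids zero, and $z^+$ and $z^-$ are the two erased suffixes. So a pair is in the image exactly when everything is erased. Moreover $z^+$ is positive and $z^-$ is negative. By Lemma~\ref{lem:words}(a), the procedure stops at a pair $(U_1\cdots U_i,\,D_1\cdots D_j)$ of total charge $0$. Under the condition of the lemma, this forces $i=j=0$.

Conversely, suppose that $(U_1\cdots U_i,\,D_1\cdots D_j)$ has total charge $0$. We claim that none of its letters is erased. If the first one to be erased were in $y^+$, then at that moment $y^+$ would be $U_1\cdots U_i$, and $y^-$ would be $D_1\cdots D_j$ followed by a negative word. The total charge would be at most $0$, a contradiction. The other case is symmetric. This identifies the image.

Finally, by Lemma~\ref{lem:words}(b), every nonempty prefix of $D_1\cdots D_q$ has charge at most $c(D_1)$. So if $c(U_1)+c(D_1)<0$, the last letter of $U_1$ cannot be erased until $y^-$ is empty. The first letter of $x$ then lies in $x^+$. The case $c(U_1)+c(D_1)>0$ is symmetric.
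\end{proof}

\begin{prop}\label{prop:trees}
There is a model of~\eqref{eq:gram} in which $\cS$ is the set of well-charged $h$-trees.
\end{prop}

\begin{proof}
Define $\cG$ by its rule. We view an element of $\cG$ as an inner vertex together with all its subtrees except the last one. Let $\cU,\cD,\cZ$ be the sets of words over $\cG$ defined above. The rules for $\cU$ and $\cD$ follow from Lemma~\ref{lem:words}(b) and~(c). A word $gx$ of charge $0$ is in $\cZ$ exactly when the reversal of $x$ is negative, which gives the rule for $\cZ$.

It remains to treat $\cS$. Read the rightmost branch of a tree from its leaf up to its root. This identifies well-charged trees with sequences $a\,g_1\cdots g_r$ such that $h(a)=-1$, $g_i\in\cG$, and $c(a\,g_1\cdots g_i)\ne0$ for $1\le i\le r$.

If $a=w$, then $g_1\cdots g_r$ is any word that avoids zero, and Lemma~\ref{lem:sort} gives $\cP_w$.

Suppose that $c(a)>0$. Regard $a$ as an extra letter and apply Lemma~\ref{lem:sort} to $x=a\,g_1\cdots g_r$. Then $x^+=(ay)\,U_1\cdots U_p$, where $ay$ is the first factor. By Lemma~\ref{lem:words}(b) and~(c), the word $y$ is encoded by a sequence $D_1\cdots D_s$ and an element of $\cZ^*$. Write $x^-=D_{s+1}\cdots D_q$. By the two lemmas, these data are subject to exactly three conditions:
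\begin{itemize}
\item $c(a)+c(D_1\cdots D_s)>0$;
\item either $s=q$ or $c(a)+c(D_1\cdots D_{s+1})<0$, since $x$ starts with $a$;
\item inequality~\eqref{eq:nocoin} holds for all $i\ge0$ and $j\ge s$.
\end{itemize}
The first condition implies~\eqref{eq:nocoin} for $j<s$, so $(a;\,U_1\cdots U_p;\,D_1\cdots D_q)$ is in $\cP_a$. Conversely, for each element of $\cP_a$, exactly one index $s$ satisfies the first two conditions. So these trees are in bijection with $\cP_a\times\cZ^*$. The case $c(a)<0$ is symmetric.
\end{proof}

\subsection{Flat spheres and cacti}

Identify $\mathbb R^2$ with $\C$. A \emph{flat sphere} is a differential $\omega=dz/P(z)$, up to affine changes of $z$, where $P$ is a polynomial of degree at least $2$ with simple roots. The \emph{period} of a pole is the integral of $\omega$ along a small clockwise loop around it. The periods add up to $0$.

The local primitives of $\omega$ are charts with values in $\mathbb R^2$, defined up to translation. So we may speak of segments, rays and directions on the sphere. A neighbourhood of a pole is a half-infinite cylinder. The point $z=\infty$, which we call the \emph{apex}, has total angle $2\pi(\deg P-1)$, and there is no other cone point. The vertical rays leaving the apex divide this angle into sectors of angle $\pi$. They are alternately \emph{left sectors} and \emph{right sectors}, according to the side they face.

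A flat sphere is \emph{rooted} by choosing either a pole or a right sector. We always require the periods of the non-root poles to belong to $\cA$. A path from the apex to itself is a closed curve, so the integral of $\omega$ along it lies in $\Z^2$.

A vertical segment of length $1$ from the apex to itself is a simple closed curve. It separates the sphere into a \emph{left side} and a \emph{right side}, the left side being that of smaller abscissas near the segment. We call the segment a \emph{cut} if the root is on its right side. A rooted flat sphere is \emph{reduced} if every cut has exactly one pole on its left side. A left sector is \emph{free} if it is not on the left side of any cut.

\begin{defi}
A \emph{cactus} is defined recursively. It is a reduced rooted flat sphere in which each free sector carries a finite, possibly empty, sequence of cacti rooted at sectors. Its content is the multiset of periods of the non-root poles of all its spheres. Its \emph{symmetries} are the automorphisms of its first sphere that preserve the root and the attached sequences.
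\end{defi}

For example, glue a half-infinite cylinder to each side of the triangle with sides $b,f,w$. This flat sphere has two right sectors and two left sectors. For either choice of right sector, the only cut is the side $w$, and one left sector is free.

No height appears in these definitions. Theorem~\ref{thm:height} therefore follows by applying the next proposition to $h$ and to $h'$.

\begin{prop}\label{prop:cacti}
Let $h$ be a height, and fix a content whose sum $u$ satisfies $h(u)<0$. There is an explicit bijection between the cacti rooted at a pole and the $h$-necklaces with this content. It preserves the number of symmetries.
\end{prop}

\subsection{The decomposition of cacti}

We now prove Proposition~\ref{prop:cacti}. A cactus rooted at a sector has sum $0$. So in a cactus rooted at a pole and of sum $u$, the root has period $-u$, which has positive height. Hence, in all the spheres involved, every pole of negative height has height $-1$.

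We use $(c,h)$ as coordinates in the plane, and \emph{horizontal} now means parallel to the kernel of $h$. Horizontal lengths are measured by $c$. This change of coordinates is a shear that preserves vertical vectors, as well as left and right. Each sector contains exactly one horizontal ray leaving the apex.

\medskip
\noindent\emph{Step 1: strips and cells.}
We use the structure theorem for polynomial vector fields~\cite{DES}, \cite[Section~2]{BD}, applied to $\lambda P(z)\,\frac{d}{dz}$, where $\lambda$ is a horizontal vector pointing to the right. For simple roots, it reads as follows. Each horizontal ray from the apex either tends to a pole or returns to the apex. In the second case we call it a \emph{gate}. The rays cut the sphere into finitely many pieces of two kinds.
\begin{itemize}
\item A half-infinite cylinder around a pole of height $0$, bounded by gates.
\item A bi-infinite horizontal strip, with a pole of negative height at its left end and a pole of positive height at its right end. Each of its two boundary lines consists of a half-line, a possibly empty sequence of gates, and another half-line. These parts are separated by copies of the apex, which we call \emph{corners}.
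\end{itemize}
Two corners of a strip differ by a vector of $\Z^2$. So gates have integer lengths and strips have positive integer heights. The heights of the strips that end at a pole of period $a$ add up to $|h(a)|$. Therefore each pole of negative height has just one strip, whose two left half-lines are glued together, and all strips have height $1$. A pole of height $k>0$ has $k$ strips in cyclic order, each glued to the next along a right half-line.

Call \emph{cells} the components of the complement of the gates in $\C$. Each cell contains exactly one pole of nonnegative height, its \emph{centre}. If the centre has period $a$, the cell consists of $h(a)$ strips when $h(a)>0$. When $h(a)=0$ it is a half-cylinder, which has its gates on top if $c(a)>0$ and at the bottom if $c(a)<0$. The gates are disjoint curves in $\C$ going from infinity to infinity, so each of them separates $\C$. Hence the cells, joined by the gates, form a tree.

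Two relations tie this picture to the periods. First, consider a strip whose left pole has period $a'$. The segment from its first top corner to its first bottom corner is a clockwise loop around that pole. So
\begin{equation}\label{eq:offset}
\text{the first bottom corner is at abscissa $c(a')$ relative to the first top corner.}
\end{equation}
Second, consider a cell whose centre has period $a$ and whose strips have left poles of periods $a_1,\dots,a_k$. The residue theorem gives
\begin{equation}\label{eq:cell}
c(a)+c(a_1)+\dots+c(a_k)+\text{(length of the bottom gates)}=\text{(length of the top gates)}.
\end{equation}

Conversely, take any finite tree of such cells. Suppose that each gate has a positive integer length and joins the top of one cell to the bottom of another, and that~\eqref{eq:offset} and~\eqref{eq:cell} hold. Glue the pieces by translations. The ends of the resulting surface are half-infinite cylinders. Filling them in gives a compact Riemann surface with a differential whose poles are simple, and whose periods are the prescribed ones by~\eqref{eq:offset} and~\eqref{eq:cell}.

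Each cell is simply connected: it is a disc, or it retracts onto the star formed by the middle lines of its strips. Since the cells form a tree, the surface without its corners is simply connected. So the surface is a sphere, and all corners are the same point. The differential has no zero elsewhere. Sending this point to infinity, we get $dz/P(z)$. Thus flat spheres are equivalent to trees of cells.

\medskip
\noindent\emph{Step 2: cuts and free sectors.}
We root the tree of cells as follows. If the root is a pole, take its cell. If the root is a sector, let $\rho$ be its horizontal ray. Take the cell containing $\rho$ if $\rho$ tends to a pole, and the cell below $\rho$ if $\rho$ is a gate.

The \emph{special gate} of a non-root cell is the gate leading to its parent. If $\rho$ is a gate, it is also the special gate of the root cell. Otherwise the root cell has no special gate. A gate of a strip is \emph{active}, unless it is the special gate or lies to its right on the same boundary line.

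A vertical ray that enters a half-cylinder never comes back. So a vertical segment of length $1$ from the apex to itself joins a top corner and a bottom corner of a single strip. Its left side consists of the part of the strip on its left, together with the gates of that part and everything attached to them. The root is on the left side exactly when the special gate is one of these gates. So the segment is a cut exactly when all the gates on its left are active.

Suppose that $i$ bottom gates and $j$ top gates lie on the left of a cut. Every cell contains a pole, so the left side has a single pole if and only if $i=j=0$. By~\eqref{eq:offset}, the sphere is therefore reduced if and only if, in every strip,
\begin{multline}\label{eq:reduced}
c(a')+\text{(length of the first $i$ active bottom gates)}\\
\ne\text{(length of the first $j$ active top gates)}\qquad\text{for all }(i,j)\ne(0,0).
\end{multline}
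The pair $(0,0)$ gives a cut exactly when $a'=w$.

Left sectors correspond to horizontal rays that leave the apex towards the left. There is one such ray for each gate, and one for each strip, namely its left half-line. In a reduced sphere, the sectors that are not free are those of the strips with $a'=w$. So a cactus carries one sequence of cacti on each gate, and one on each strip with $a'\ne w$.

\medskip
\noindent\emph{Step 3: the grammar.}
Let $\cZ$ be the set of cacti rooted at a sector. A \emph{branch} is a rooted tree of cells whose first cell has one unglued gate, regarded as its special gate. It must satisfy~\eqref{eq:offset}--\eqref{eq:reduced}, and it carries elements of $\cZ^*$ as in Step~2, including one on the unglued gate. Let $\cU$ be the set of branches that hang below their unglued gate, and $\cD$ the set of those that stand above it.

Sum~\eqref{eq:cell} over the cells of a branch. This shows that its charge is the length of its unglued gate if it is in $\cU$, and minus this length if it is in $\cD$. So the lengths are determined by the contents, and the only constraint they impose is the sign of these charges.

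An element of $\cS$ is the following data attached to a strip: the period $a'$ of its left pole, the branches on its active bottom gates, the branches on its active top gates, and an element of $\cZ^*$ if $a'\ne w$. Bottom gates carry elements of $\cU$ and top gates carry elements of $\cD$. Thus~\eqref{eq:reduced} is exactly~\eqref{eq:nocoin}, and the rule for $\cS$ holds. Define $\cG$ by its rule.

A branch in $\cU$ is described by three pieces of data:
\begin{itemize}
\item the period $a$ of the centre of its first cell, and the $h(a)$ strips of this cell in cyclic order, starting with the one that contains the special gate;
\item the branches on the gates that follow the special gate on the same boundary line, or on the same boundary circle if $h(a)=0$;
\item the sequence carried by the special gate.
\end{itemize}
These are elements of $\cG$, $\cD^*$ and $\cZ^*$, subject only to having positive total charge. When $h(a)=0$, this condition forces $c(a)>0$, as is required of a half-cylinder with its gates on top. This proves the rule for $\cU$. The rule for $\cD$ is symmetric.

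Now take a cactus rooted at a sector, with horizontal ray $\rho$. List the strips of the root cell, if any, starting with the one below $\rho$. With the centre, they form an element of $\cG$. If $\rho$ is a gate, also list the branches above $\rho$ and above the gates that follow it on the same line or circle. This is a nonempty element of $\cD^*$. If $\rho$ tends to the centre, take the empty sequence. By~\eqref{eq:cell}, the only constraint is that the total charge is $0$. For a half-cylinder this forces $c(a)>0$ and a nonempty sequence, as it should. This proves the rule for $\cZ$.

We have built a second model of~\eqref{eq:gram}. Finally, take a cactus of sum $u$ rooted at a pole. All the gates of its root cell are active, so it is the same thing as a cyclic sequence of $-h(u)$ elements of $\cS$ with sum $u$. A symmetry of the cactus rotates the strips of the root cell and is determined by this rotation. Conversely, each rotation that fixes the sequence defines a symmetry. By Lemma~\ref{lem:unique} and Proposition~\ref{prop:trees}, we may replace each element of $\cS$ by a well-charged $h$-tree with the same content. This proves Proposition~\ref{prop:cacti}, and with it Theorems~\ref{thm:height} and~\ref{thm:main}. \qed

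\section{Discussions}\label{sec:disc}

\subsection{Generating functions}

We can now see why $R$ occurs in both problems. Count ternary trees by white leaves. The series $\Phi(R)$ on the right of~\eqref{eq:R} counts all balanced trees, and we let $B(t)$ count the primitive ones. Replacing the maximal balanced proper subtrees of a balanced tree by white leaves gives $\Phi(R)=R+B(\Phi(R))$. Hence $B(t)=t-R$, as shown in~\cite{BMEP20}.

Let $Q(t)=4t+35t^2+\cdots$ count labelled quadrangulations by faces, or equivalently quartic Eulerian orientations by vertices. There are three primitive trees with two white leaves, so Theorem~\ref{thm:main}(iii) gives
\[
t-R=3t^2\,\bigl(1+Q(t)\bigr).
\]
This is the formula of~\cite{BMEP20}. Its factor $3$ counts the readings of a necklace.

Let $F(t)$ count quartic maps $M$ by faces, with weight $T_M(0,1)$. By duality and Theorem~\ref{thm:acyclic}, $F'(t)$ counts the sequences of four well-charged ternary trees with as many white leaves as black leaves. Substituting balanced trees for white leaves removes the constraint of being well-charged. Therefore
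\[
F'(t)=\sum_{m\ge1}\frac{4}{3m+1}\binom{3m+1}{m-1}\binom{2m+2}{m+1}R^{m+1}=6t^2+44t^3+450t^4+\cdots,
\]
which recovers the expression of~\cite{BMC}. By Theorem~\ref{thm:main}(i), $F'(t)/(2t)$ is the part of $Q(t)$ coming from labelled quadrangulations whose root vertex is a local minimum.

\subsection{Boundaries and other face degrees}

The proof of Theorem~\ref{thm:main}(ii) extends to a root face of any even degree.

\begin{prop}
Let $k\ge1$. Consider the acyclic maps with $m+1$ vertices and a critical root edge, whose root face has degree $2k+2$ and whose other faces have degree $4$. They are in explicit $(4k+2)$-to-one correspondence with the patches of outer degree $2k$ with $m$ vertices.
\end{prop}

\begin{proof}
Up to the two directions of the root edge, Theorem~\ref{thm:acyclic} encodes these maps by sequences of $2k+1$ well-charged ternary trees with $m$ white leaves and $m-1$ black leaves. The sum is $u=(k,-1)$. Theorem~\ref{thm:height} matches their necklaces with the trees of $\cT^{(k)}$ with $m$ leaves, and shows that each necklace has $2k+1$ readings. We conclude with Theorem~\ref{thm:ADS}(a).
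\end{proof}

The first two steps also apply to bipartite maps with larger faces, because $h_0$ is a height on the whole alphabet $\{w,b,f_1,f_2,\dots\}$. A face of degree $2d+2$ then becomes a unary vertex of charge $-d$. We do not know a family of coloured maps that corresponds to these trees.

\subsection{The underlying map}

Our bijections change the underlying quadrangulation, and this cannot be avoided. The $4$-cycle has $12$ acyclic orientations with a single source, but only $4$ colourings of the kind described in Theorem~\ref{thm:main}(i). It would be interesting to find statistics of the colouring, such as the range of its labels, that can still be read on the acyclic orientation.

\begin{thebibliography}{99}

\bibitem{ADS} M.~Albenque, E.~Duchi and J.~Schabanel, \emph{A tree bijection for Eulerian orientations on quartic maps}, arXiv:2607.22208 (2026).

\bibitem{Ber} O.~Bernardi, \emph{Tutte polynomial, subgraphs, orientations and sandpile model: new connections via embeddings}, Electron. J. Combin. \textbf{15} (2008), R109.

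\bibitem{BMC} M.~Bousquet-M\'elou and J.~Courtiel, \emph{Spanning forests in regular planar maps}, J. Combin. Theory Ser. A \textbf{135} (2015), 1--59.

\bibitem{BMEP20} M.~Bousquet-M\'elou and A.~Elvey Price, \emph{The generating function of planar Eulerian orientations}, J. Combin. Theory Ser. A \textbf{172} (2020), 105183.

\bibitem{BMEP25} M.~Bousquet-M\'elou and A.~Elvey Price, \emph{Refined enumeration of planar Eulerian orientations}, arXiv:2503.15046 (2025).

\bibitem{BDG} J.~Bouttier, P.~Di Francesco and E.~Guitter, \emph{Census of planar maps: from the one-matrix model solution to a combinatorial proof}, Nuclear Phys. B \textbf{645} (2002), 477--499.

\bibitem{BD} B.~Branner and K.~Dias, \emph{Classification of complex polynomial vector fields in one complex variable}, J. Difference Equ. Appl. \textbf{16} (2010), 463--517; arXiv:0905.2293.

\bibitem{Budd} T.~Budd, \emph{Discrete flat disks: rigid quadrangulations}, arXiv:2509.24785 (2025).

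\bibitem{Cou} J.~Courtiel, \emph{A general notion of activity for the Tutte polynomial}, arXiv:1412.2081 (2014).

\bibitem{DES} A.~Douady, F.~Estrada and P.~Sentenac, \emph{Champs de vecteurs polynomiaux sur $\C$}, manuscript (2005).

\bibitem{Fel} W.~Feller, \emph{An introduction to probability theory and its applications}, Vol.~II, second edition, Wiley, 1971.

\bibitem{GT} Q.~Gendron and G.~Tahar, \emph{Isoresidual fibration and resonance arrangements}, arXiv:2007.14872 (2020).

\bibitem{GZ} C.~Greene and T.~Zaslavsky, \emph{On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs}, Trans. Amer. Math. Soc. \textbf{280} (1983), 97--126.

\bibitem{Mul} R.~C.~Mullin, \emph{On the enumeration of tree-rooted maps}, Canad. J. Math. \textbf{19} (1967), 174--183.

\bibitem{Sch} G.~Schaeffer, \emph{Bijective census and random generation of Eulerian planar maps with prescribed vertex degrees}, Electron. J. Combin. \textbf{4} (1997), R20.

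\bibitem{Tut} W.~T.~Tutte, \emph{A census of planar maps}, Canad. J. Math. \textbf{15} (1963), 249--271.

\end{thebibliography}

\end{document}
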